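\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{dfn*}{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Counterexamples without cancellation]{Generalized Schr\"odinger maximal operators:\\ counterexamples without cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_t^Pf$ be the solution of the dispersive equation with real polynomial symbol $P$ and initial data $f$. Chu and Pierce gave a lower bound for the Sobolev regularity needed to control $\sup_{0<t<1}|T_t^Pf|$, when the leading form of $P$ is Dwork-regular of a given intertwining rank. Their argument rests on the Weil--Deligne bound. We give a short elementary proof of their theorem in full, which estimates no exponential sum. The frequencies of the initial data are placed in a single residue class modulo $q$, on which the leading form is affine modulo $q^2$, and the class is chosen by the Chinese remainder theorem. The same proof passes the threshold $1/4$ for a generic rational leading form whose number of variables is at least its degree.
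\end{abstract}

\maketitle

\section{Introduction}

To a polynomial $P\in\R[X_1,\ldots,X_n]$ of degree $k\geq 2$ one associates the propagator
\begin{equation}\label{T_dfn}
T_t^Pf(x)=\frac{1}{(2\pi)^n}\int_{\R^n}\hat f(\xi)\,e^{i(x\cdot\xi+tP(\xi))}\,d\xi ,
\end{equation}
which solves $\partial_tu=iP(-i\nabla)u$ with $u(\cdot,0)=f$. Carleson's problem \cite{Car80} is to find those $s$ for which $T_t^Pf\to f$ almost everywhere as $t\to0$, for every $f\in H^s(\R^n)$. For the Schr\"odinger symbol $P=|\xi|^2$ the critical exponent is $n/(2(n+1))$. This is due to Carleson and to Dahlberg and Kenig \cite{DK82} when $n=1$. In higher dimensions, the counterexamples are due to Bourgain \cite{Bou16}, and the positive results to Du, Guth and Li \cite{DGL17} and Du and Zhang \cite{DZ19}.

For a general symbol, convergence in $H^s$ is disproved by disproving the maximal estimate
\begin{equation}\label{max_est}
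\Big\|\sup_{0<t<1}|T_t^Pf|\Big\|_{L^1(B_n(0,1))}\leq C_s\|f\|_{H^s(\R^n)}\qquad\text{for all }f\in H^s(\R^n);
\end{equation}
see \cite[Appendix A]{Pie20}. Sj\"olin \cite{Sjo98} showed that this estimate requires $s\geq1/4$. Chu and Pierce \cite{CP23} obtained a stronger condition in terms of the leading form $P_k$, the homogeneous part of $P$ of degree $k$. It involves the following two notions.

\begin{dfn*}
A form $P_k\in\Q[X_1,\ldots,X_n]$ is \emph{Dwork-regular} over $\Q$ if $P_k$ and the forms $X_i\partial_iP_k$, $1\leq i\leq n$, have no common zero in $\overline{\Q}{}^{\,n}\setminus\{0\}$. Its \emph{intertwining rank} is
\[
r=1+\min_{1\leq i\leq n}\#\{j\neq i:\ \partial_i\partial_jP_k\not\equiv0\}.
\]
\end{dfn*}

The purpose of this paper is to give a simple proof of their main result.

\begin{thm}[{\cite[Theorem 1.1]{CP23}}]\label{thm_main}
Let $n,k\geq2$, and let $P\in\R[X_1,\ldots,X_n]$ have degree $k$. Assume that $P_k$ has rational coefficients, is Dwork-regular over $\Q$, and has intertwining rank $r$. If \eqref{max_est} holds, then
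\[
s\geq\frac14+\frac{n-r}{4((k-1)(n-r+1)+1)} .
\]
\end{thm}

The proof occupies \S\ref{sec_dwork}--\S\ref{sec_test}. Its only tools are Taylor's formula and the Chinese remainder theorem.

\subsection{Relation to previous literature}
Theorem \ref{thm_main} was proved for $P=X_1^k+\cdots+X_n^k$ by An, Chu and Pierce \cite{ACP23}, and for leading forms $X_1^k+Q_k(X_2,\ldots,X_n)$ by Eceizabarrena and Ponce-Vanegas \cite{EPV22}. Those papers and \cite{CP23} follow Bourgain in approximating $T_t^Pf$ by a complete exponential sum, whose size is then governed by square-root cancellation. In \cite{CP23} this calls for the Weil--Deligne bound, the reduction of Dwork-regular forms modulo primes, bounds for incomplete sums, iterated summation and integration by parts, and a lower bound for the measure of a union of overlapping boxes indexed by primes. None of these steps occurs below.

The closest antecedent of our argument is the proof of Bourgain's theorem for $P=|\xi|^2$ by Luc\`a and Rogers \cite{LR19}. They combine the wave packet of Dahlberg and Kenig with a lattice example of Barcel\'o, Bennett, Carbery, Ruiz and Vilela \cite{BBCRV07}, in which no cancellation takes place. They then use Galilean invariance to move the peaks of the solution along a well-distributed orbit in a torus, which is supplied by a quantitative ergodic lemma (see also \cite{LR17}). We adopt this plan. From \cite{CP23} we take the observation that packets travel with a common velocity in the $x_1$ direction if their frequencies differ only in variables that do not intertwine with $X_1$.

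Galilean invariance is special to degree $2$. Our contribution is to replace it by a congruence modulo $q^2$ that holds in every degree, and to produce the required orbit explicitly. The congruence itself is classical: it is the usual first step in evaluating exponential sums to prime power moduli \cite[Chapter 12]{IK04}.

By a different mechanism, which uses one elongated wave packet, Chu \cite{Chu26} has recently obtained larger exponents for leading forms of certain shapes. Those results do not contain Theorem \ref{thm_main}. For example, they do not pass $1/4$ for $X_1^k+\cdots+X_n^k$ with $k$ even.

\subsection{The role of Dwork-regularity}\label{sec_conditions}
For an integer $0\leq d<n$ put
\[
V=\{0\}^{n-d}\times\R^d,\qquad \Lambda=V\cap\Z^n,\qquad s(d,k)=\frac14+\frac{d}{4((k-1)d+k)},
\]
and let $\nabla_V$ denote the component of the gradient in $V$. The exponent in Theorem \ref{thm_main} is $s(n-r,k)$. The hypotheses on Dwork-regularity and rank are used only to verify two conditions, with $d=n-r$:
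\begin{enumerate}
\item[(A)] there are $p\in\Z^n$ and $\omega\in\R^n$ such that $\omega\cdot\nabla P_k=1$ on $p+V$;
\item[(B)] the vectors $\nabla_VP_k(a)$, for $a\in\Lambda$, span $V$.
\end{enumerate}

\subsection{Generic forms}
Forms of intertwining rank $r<n$ are not generic, and it is asked in \cite[\S1.3]{CP23} what happens for those that are. Chu \cite{Chu26} proved that $s\geq1/3$ is necessary for generic binary forms of odd degree. Conditions (A) and (B) hold generically once $n$ is large enough, so our proof also yields the following.

\begin{cor}\label{cor_generic}
Let $k\geq2$, $d\geq1$ and $n\geq\binom{d+k-1}{d}$. There is a nonempty Zariski-open set of forms of degree $k$ in $\Q[X_1,\ldots,X_n]$ such that, whenever $P_k$ belongs to it, \eqref{max_est} implies $s\geq s(d,k)$. In particular, if $n\geq k$, then generically $s\geq\frac14+\frac1{4(2k-1)}$ is necessary.
\end{cor}

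\subsection{Notation}
We normalize the Fourier transform so that $T_0^Pf=f$ in \eqref{T_dfn}. Thus $\|f\|_{H^s}^2=(2\pi)^{-n}\int(1+|\xi|^2)^s|\hat f(\xi)|^2\,d\xi$. We write $B_n(0,1)$ for the unit ball and $|E|$ for the Lebesgue measure of a set $E$. Congruences between integer vectors are coordinatewise. The constants implicit in $O$, $\ll$, $\gg$ and $\asymp$ may depend on $P$, $p$ and $\omega$. Any other dependence is shown by a subscript.

\section{Method of proof}

We prove a pointwise lower bound for the maximal function on a fixed set.

\begin{thm}\label{thm_construction}
Let $P\in\R[X_1,\ldots,X_n]$ have degree $k\geq2$. Assume that $P_k$ has rational coefficients and satisfies \textup{(A)} and \textup{(B)} for some $0\leq d<n$. Then there is a nonempty open set $\Omega\subset B_n(0,1)$ with the following property. For arbitrarily large $R$, there is a nonzero $f\in L^2(\R^n)$, with $|\xi|\asymp R$ on the support of $\hat f$, such that
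\[
\sup_{0<t<1}|T_t^Pf(x)|\gg R^{s(d,k)}\|f\|_{L^2}\qquad\text{for every }x\in\Omega .
\]
\end{thm}

For such $f$ we have $\|f\|_{H^s}\ll_sR^s\|f\|_{L^2}$, so \eqref{max_est} forces $s\geq s(d,k)$. Hence Theorem \ref{thm_main} follows from Theorem \ref{thm_construction} once (A) and (B) are verified with $d=n-r$.

\subsection{Heuristic overview}
This subsection is motivation only. Let $\hat f$ be the indicator function of a set $E$. If the phase in \eqref{T_dfn} is nearly constant modulo $2\pi$ on $E$, then $|T_t^Pf(x)|\gg|E|^{1/2}\|f\|_{L^2}$. So we look for a large set $E$ on which this happens for every $x\in\Omega$, at a time $t$ depending on $x$.

A single tube of length $R^{1/2}$ and bounded width, at frequency $R$, gives the exponent $1/4$. The phase is nearly constant on it throughout a time window of length $R^{1/2-k}$. We use about $h^d$ parallel tubes, centered at points $L(b+qm)$ with $m\in\Lambda$, $|m|\ll h$ and $Lqh=R$. By (A), they all have the same window.

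At the times $t=2\pi j/(q^2L^k)$, $j\in\Z$, the phase at the centers is an affine function of $m$ modulo $2\pi$. As $j$ varies, its slope runs through $q$ points of a $d$-dimensional torus. To align the tubes we need a slope of size about $1/h$, which (B) allows us to arrange with $q\asymp h^d$. The window must therefore contain $q$ of these times. This leads to the choice $R^{1/2}=q^{k-1}h^k$, and then $|E|^{1/2}\asymp R^{1/4}h^{d/2}\asymp R^{s(d,k)}$.

\subsection{Outline of the paper}
We verify (A) and (B) for Dwork-regular forms in \S\ref{sec_dwork}, choose the residue class in \S\ref{sec_arith}, and prove Theorem \ref{thm_construction} in \S\ref{sec_test}. Corollary \ref{cor_generic}, which is not needed for Theorem \ref{thm_main}, is proved in \S\ref{sec_generic}.

\section{Two properties of Dwork-regular forms}\label{sec_dwork}

\begin{lemma}\label{lem_dwork}
Let $P_k$ be as in Theorem \ref{thm_main}. After a permutation of the variables, \textup{(A)} and \textup{(B)} hold with $d=n-r$.
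\end{lemma}

\begin{proof}
By Euler's identity $kP_k=\sum_iX_i\partial_iP_k$ and Dwork-regularity,
\begin{equation}\label{dwork_use}
\text{each nonzero $\nu\in\Q^n$ satisfies $\nu_i\,\partial_iP_k(\nu)\neq0$ for some $i$.}
\end{equation}
Order the variables so that $\partial_j\partial_1P_k\equiv0$ for all $j>r$, and let $e_1=(1,0,\ldots,0)$. Then $\partial_1P_k$ is constant on $e_1+V$, and $\partial_1P_k(e_1)\neq0$ by \eqref{dwork_use}. So (A) holds with $p=e_1$ and $\omega=e_1/\partial_1P_k(e_1)$.

If (B) fails, some nonzero rational $\nu\in V$ is orthogonal to $\nabla_VP_k(a)$ for all $a\in\Lambda$. The polynomial $\nu\cdot\nabla P_k$ then vanishes on $\Lambda$, and hence on $V$. Therefore $P_k(\eta+\nu)=P_k(\eta)$ for all $\eta\in V$. Differentiating at $\eta=0$ gives $\nabla_VP_k(\nu)=\nabla_VP_k(0)=0$. Since $\nu\in V$, this contradicts \eqref{dwork_use}.
\end{proof}

\section{The arithmetic contribution}\label{sec_arith}

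The next proposition contains all the number theory we need. When $d=0$ it holds trivially, with $q=1$ and $a=0$.

\begin{prop}\label{prop_arith}
Let $P_k$ have integer coefficients and satisfy \textup{(B)}. For each integer $h\geq1$ there are an integer $q\asymp h^d$ and a point $a\in\Lambda$, with $|a|\ll q$, for which the following holds. If $b\in\Z^n$ is congruent to $a$ modulo $q$, and $z\in V$, then among any $q$ consecutive integers there is a $j$ such that
\begin{equation}\label{aligned}
m\cdot z+j\,\frac{P_k(b+qm)-P_k(b)}{q^2}\in\Z+O\Big(\frac{|m|}{h}\Big)\qquad\text{for all }m\in\Lambda .
\end{equation}
\end{prop}

\begin{proof}
By (B), fix $a_1,\ldots,a_d\in\Lambda$, independent of $h$, such that the vectors $v_i=\nabla_VP_k(a_i)$ form a basis of $V$. Let $q_i$ be the least power of the $i$th prime that is at least $h$, and put $q=q_1\cdots q_d$. The $q_i$ are pairwise coprime and $q_i\asymp h$. By the Chinese remainder theorem there is an $a\in\Lambda$, with coordinates in $[0,q)$, such that $a\equiv a_i\pmod{q_i}$ for every $i$. Put $\theta=\nabla_VP_k(a)/q$.

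Since $\nabla_VP_k(a)\equiv v_i\pmod{q_i}$, we have $(q/q_i)\theta\in v_i/q_i+\Lambda$. Thus the group $\Z\theta+\Lambda$ contains the lattice with basis $v_1/q_1,\ldots,v_d/q_d$. Every point of $V$, and in particular $-z$, lies within $\sum_i|v_i|/q_i\ll1/h$ of that lattice. Hence there is an integer $j$ with
\begin{equation}\label{dense}
z+j\theta\in\Lambda+O(1/h).
\end{equation}
As $q\theta\in\Lambda$, only the class of $j$ modulo $q$ matters, so $j$ can be found among any $q$ consecutive integers.

Now let $m\in\Lambda$. Expanding $P_k(b+qm)$ in powers of $q$, and using $b\equiv a\pmod q$, we obtain
\[
P_k(b+qm)-P_k(b)\equiv q\,m\cdot\nabla_VP_k(b)\equiv q\,m\cdot\nabla_VP_k(a)\pmod{q^2}.
\]
So the left side of \eqref{aligned} differs from $m\cdot(z+j\theta)$ by an integer, and \eqref{aligned} follows from \eqref{dense}.
\end{proof}

\section{The test function and conclusion of the proof}\label{sec_test}

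We now prove Theorem \ref{thm_construction}. For a positive integer $D$ we have $T_t^{DP}=T_{Dt}^P$, and the times chosen below are $O(R^{1-k})$. We may therefore clear denominators and assume that $P_k$ has integer coefficients. Let $0<\eps<1$ be a small constant, to be fixed in \S\ref{sec_conclusion}, and let $h$ be an integer that is large in terms of $P$ and $\eps$.

\subsection{Definition of the test function}
Take $q$ and $a$ from Proposition \ref{prop_arith}, and set
\begin{equation}\label{parameters}
R=(q^{k-1}h^k)^2,\qquad L=\frac{R}{qh},\qquad b=qh\,p+a .
\end{equation}
For $m\in\Lambda$ with $|m|\leq\eps h$, define
\[
\xi_m=L(b+qm)=Rp+L(a+qm)\in R\,(p+V).
\]
Let $\hat f$ be the indicator function of the union of tubes
\[
E=\bigcup_{m\in\Lambda,\ |m|\leq\eps h}\{\xi_m+u\omega+v:\ u\in\R,\ |u|\leq\eps R^{1/2},\ v\in\R^n,\ |v|\leq\eps\}.
\]

Since $\nabla P_k(0)=0$, condition (A) shows that $p\notin V$. Together with $|a+qm|\ll qh$, this gives $|\xi_m|\asymp R$, and so $|\xi|\asymp R$ on $E$. The tubes have diameter $O(R^{1/2})$, while their centers are separated by at least $Lq=R/h\geq R^{3/4}$. They are therefore disjoint. Since $R^{1/2}\asymp h^{(k-1)d+k}$, we conclude that
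\begin{equation}\label{measure}
|E|\gg_\eps R^{1/2}h^d\asymp R^{2s(d,k)} .
\end{equation}

\subsection{Choosing the time}
Let $\Omega=\{x\in\R^n:|x|<\eps,\ \omega\cdot x<0\}$, and fix $x\in\Omega$. Consider the window of times $t$ defined by
\begin{equation}\label{window}
0\leq\omega\cdot x+tR^{k-1}\leq2\pi R^{-1/2}.
\end{equation}
Every such $t$ satisfies $0<tR^{k-1}\ll\eps$, and in particular $0<t<1$. By \eqref{parameters}, the window has length $2\pi R^{1/2-k}=2\pi/(qL^k)$. It therefore contains the times $t=2\pi j/(q^2L^k)$ for $q$ consecutive integers $j$.

Choose $j$ among these by Proposition \ref{prop_arith}, taking for $z$ the orthogonal projection of $Lqx/(2\pi)$ onto $V$. Let $t$ be the corresponding time, and put $\psi_m=x\cdot\xi_m+tP_k(\xi_m)$. By homogeneity of $P_k$ and \eqref{aligned}, for all $m\in\Lambda$ with $|m|\leq\eps h$,
\begin{equation}\label{centers}
\psi_m-\psi_0=2\pi\Big(m\cdot z+j\,\frac{P_k(b+qm)-P_k(b)}{q^2}\Big)\in2\pi\Z+O(\eps).
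\end{equation}

\subsection{The phase on a tube}
Let $\xi=\xi_m+u\omega+v$ be a point of $E$. By (A) and homogeneity, $\omega\cdot\nabla P_k(\xi_m)=R^{k-1}$. Taylor's formula then gives
\[
P(\xi)=P_k(\xi_m)+uR^{k-1}+O(R^{k-1}).
\]
Indeed, the error consists of $(P-P_k)(\xi)$, of $v\cdot\nabla P_k(\xi_m)$, and of a second-order remainder $O(R^{k-2}|u\omega+v|^2)$, and each of these is $O(R^{k-1})$. Using \eqref{window}, $|u|\leq\eps R^{1/2}$ and $tR^{k-1}\ll\eps$, we obtain
\begin{equation}\label{tube}
x\cdot\xi+tP(\xi)=\psi_m+u\,(\omega\cdot x+tR^{k-1})+x\cdot v+O(tR^{k-1})=\psi_m+O(\eps).
\end{equation}

\subsection{Conclusion}\label{sec_conclusion}
By \eqref{centers} and \eqref{tube}, the phase $x\cdot\xi+tP(\xi)$ lies in $\psi_0+2\pi\Z+O(\eps)$ for every $\xi\in E$. The implied constant does not depend on $\eps$, $h$ or $x$. Fix $\eps$, depending only on $P$, $p$ and $\omega$, so that this error is at most $\pi/3$. Then
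\[
|T_t^Pf(x)|\geq\frac1{(2\pi)^n}\int_E\cos\big(x\cdot\xi+tP(\xi)-\psi_0\big)\,d\xi\geq\frac{|E|}{2(2\pi)^n}.
\]
Since $\|f\|_{L^2}=(2\pi)^{-n/2}|E|^{1/2}$, it follows from \eqref{measure} that
\[
|T_t^Pf(x)|\gg|E|^{1/2}\|f\|_{L^2}\gg R^{s(d,k)}\|f\|_{L^2}.
\]
Finally, $R\to\infty$ as $h\to\infty$. This proves Theorem \ref{thm_construction}, and with Lemma \ref{lem_dwork} it proves Theorem \ref{thm_main}. \qed

\section{Generic forms: verification of Corollary \ref{cor_generic}}\label{sec_generic}

Note that $n\geq\binom{d+k-1}{d}\geq d+1$. Let $W=\R e_1+V$, with coordinates $X_i$ for $i\in I=\{1\}\cup\{n-d+1,\ldots,n\}$. Consider the forms $P_k$ such that
\begin{enumerate}
\item[(i)] the restrictions $\partial_iP_k|_W$, $1\leq i\leq n$, span the space of forms of degree $k-1$ on $W$;
\item[(ii)] the restrictions $\partial_iP_k|_V$, $n-d<i\leq n$, are linearly independent.
\end{enumerate}
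Under (i), there is an $\omega$ with $\omega\cdot\nabla P_k=X_1^{k-1}$ on $W$, so (A) holds with $p=e_1$. Under (ii), no nonzero $\nu\in V$ makes $\nu\cdot\nabla P_k$ vanish on $V$, or equivalently on $\Lambda$, so (B) holds. Theorem \ref{thm_construction} therefore applies to all such forms.

Each of (i) and (ii) says that a matrix whose entries are linear in the coefficients of $P_k$ has full rank. They thus define a Zariski-open set, and it remains to exhibit one form in it. There are $\binom{d+k-1}{d}-(d+1)\leq n-d-1$ monomials of degree $k-1$ in the variables $X_i$, $i\in I$, that are not powers of a single variable. List them as $M_2,\ldots,M_{n-d}$, padding the list with zeros if necessary. Then
\[
P_k=\sum_{i\in I}X_i^k+\sum_{i=2}^{n-d}X_iM_i
\]
has $\partial_iP_k|_W=kX_i^{k-1}$ for $i\in I$ and $\partial_iP_k|_W=M_i$ for $i\notin I$. So it satisfies (i) and (ii). The last assertion of the corollary is the case $d=1$. \qed

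\end{document}
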